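\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\claim}[2]{\par\medskip\noindent(#1)\quad{\sl #2}\par\medskip}

\begin{document}
\title{Three-coloring graphs with distant triangles on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every surface $\Sigma$ there is an integer $d$ such that $3$-colorability can be decided in polynomial time for graphs drawn in $\Sigma$ whose triangles are pairwise at distance at least $d$. Neither the number of triangles nor the $4$-cycles are restricted, and boundedly many vertices may be precolored. This joins the problems of Havel and of Gimbel and Thomassen, which were solved separately by Dvo\v{r}\'ak, Kr\'al' and Thomas. The main step is to show that in a $4$-critical graph of this kind, the faces of length other than four have balanced separators of bounded size. If the triangles may come in distant pairs, then the problem is NP-complete already in the plane.
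\end{abstract}

\section{Introduction}

Deciding whether a planar graph is $3$-colorable is NP-complete~\cite{GJS}. The study of the tractable cases begins with a theorem of Gr\"otzsch~\cite{Gro}.

\begin{theorem}
Planar graphs without triangles are $3$-colorable.
\end{theorem}

Much of the later work was driven by two questions, one for each hypothesis. Gimbel and Thomassen~\cite{GT} asked for an efficient algorithm when the plane is replaced by another surface. Havel~\cite{Hav} asked whether triangles may be allowed if they are far apart. Dvo\v{r}\'ak, Kr\'al' and Thomas answered both questions in a series of papers built on their linear bound for critical graphs of girth five in a disk~\cite{II}.

\begin{theorem}[\cite{VII}]\label{thm:alg}
For every surface $\Sigma$ and integer $s$, one can decide in linear time whether a precoloring of at most $s$ vertices of a triangle-free graph drawn in $\Sigma$ extends to a $3$-coloring.
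\end{theorem}

\begin{theorem}[\cite{V}]\label{thm:havel}
For some integer $d$, all planar graphs whose triangles are pairwise at distance at least $d$ are $3$-colorable.
\end{theorem}

We relax both hypotheses at once. Theorem~\ref{thm:alg} covers a bounded number of triangles, since one can try all their colorings. Graphs in which all cycles of length at most four are far apart have been studied by means of isoperimetric inequalities~\cite{Pos,PT}. As far as we know, no algorithm was available for arbitrarily many triangles together with arbitrary $4$-cycles, on any surface other than the sphere. Our main result supplies one.

\begin{theorem}\label{thm:main}
For every surface $\Sigma$ and integer $s$ there are an integer $d$ and a polynomial-time algorithm for the following problem. Given a graph $G$ drawn in $\Sigma$ whose triangles are pairwise at distance at least $d$, and a precoloring of at most $s$ of its vertices, decide whether the precoloring extends to a $3$-coloring of~$G$.
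\end{theorem}

\begin{corollary}\label{cor:chi}
For every surface $\Sigma$ there is an integer $d$ such that the chromatic number can be computed in polynomial time for graphs drawn in $\Sigma$ whose triangles are pairwise at distance at least $d$.
\end{corollary}

A construction of Thomas and Walls~\cite{TW} shows that single triangles cannot be replaced by pairs.

\begin{proposition}\label{prop:pairs}
For every $d$, $3$-colorability is NP-complete for planar graphs in which every triangle has at most one other triangle within distance $d$.
\end{proposition}

The algorithm rests on a structural theorem. A $4$-critical graph with distant triangles can contain large quadrangulated regions, and also many faces of length five (see~\cite{IV}). We show that the faces of length other than four are never highly connected to each other.

\begin{theorem}\label{thm:sep}
For every surface $\Sigma$ there are integers $d$ and $k$ with the following property. Let $G$ be a $4$-critical graph drawn in $\Sigma$ whose triangles are pairwise at distance at least $d$, and let $X$ be a set of vertices, each incident with a face of length other than four. Then one can delete at most $k$ vertices of $G$ so that every remaining component contains at most half of $X$.
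\end{theorem}

There are two obstacles to combining the earlier proofs. The bound of~\cite{IV} on the faces of a critical graph grows with the number of triangles. And the reductions that remove triangles in~\cite{V} make the graph harder to color. In the plane this costs nothing, because the reduced graph is again colorable. On other surfaces the reductions create shortcuts, which can destroy all colorings.

We control the shortcuts in two ways. Along a narrow tube, we prove that passing a triangle costs nothing at all: a precolored cycle of length $\ell$ on one side can be traded for a precolored cycle of the same length on the other side. Elsewhere, we replace the surroundings of each triangle by a face of length five or six, never four. A critical subgraph of the resulting graph has only boundedly many faces of length other than four, and their boundaries can be transferred back to the original graph.

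Theorems~\ref{thm:alg} and~\ref{thm:havel} are used in our proof. From~\cite{V} we also take three ideas: finding a quadrangulated zone near a typical triangle, folding $4$-faces while preserving distances, and cutting along a quadrangulated cylinder.

Both our distance $d$ and the exponent of the running time depend on $\Sigma$ and $s$. We were not able to remove the dependence of $d$.

\begin{conjecture}
Theorem~\ref{thm:main} holds with an absolute constant $d$.
\end{conjecture}

Section~\ref{sec:def} contains definitions and the results that we quote. Section~\ref{sec:one} treats disks with one triangle, and Section~\ref{sec:bands} treats quadrangulated cylinders. In Section~\ref{sec:moats} we develop the reductions and apply them to disks with many triangles. We prove Theorem~\ref{thm:sep} in Section~\ref{sec:surf} and the algorithmic statements in Section~\ref{sec:alg}.

\section{Definitions and known results}\label{sec:def}

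Graphs are finite and simple, and a \emph{coloring} is a proper coloring by elements of $\mathbb Z_3$. Our terminology for surfaces follows~\cite{II}. A surface $\Sigma$ is compact and connected, and its boundary components are \emph{cuffs}. Closing each cuff by a disk, its \emph{patch}, gives the surface $\hS$. Genus means Euler genus. When $G$ is drawn in $\Sigma$, every cuff is a cycle of $G$, called a \emph{ring}. We may also regard $G$ as drawn in $\hS$, with the patches as additional faces. A \emph{disk graph} is a graph drawn in a closed disk. A cycle in it \emph{encloses} whatever lies in the open disk that it bounds.

A \emph{quadrangle} is a face that is an open disk bounded by a $4$-cycle. All other faces are \emph{irregular}. A graph is \emph{tidy} if each cycle of length at most four bounds a face that is an open disk. If $H$ is a subgraph of a tidy graph $G$, and $H$ is not just a $4$-cycle, then $H$ is tidy and its quadrangles are faces of $G$. A graph is \emph{$d$-distant} if its triangles other than rings are pairwise at distance at least $d$.

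Let $B$ be a subgraph of $G$. We say that $G$ is \emph{$B$-critical} if $G\ne B$ and, for each proper subgraph $G'\supseteq B$, some coloring of $B$ extends to $G'$ but not to $G$. When $B$ is the union of the rings, we say \emph{critical}; with no rings this means $4$-critical. For a coloring $\phi$ of the rings, $G$ is \emph{$\phi$-critical} if it is minimal subject to containing the rings and having no coloring that extends $\phi$.

Let $F$ be a face of a subgraph $J$ that contains the rings. Cutting along $J$ turns the part of $G$ drawn in $F$ into a graph whose rings are the boundary walks of $F$. This is the \emph{expansion} of $F$. If $G$ is critical, then the expansion is critical or consists of its rings~\cite{III}. Since rings are precolored, subdividing a ring edge does not affect which colorings extend; the new vertices can always be colored properly. We call this \emph{padding} the ring.

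Given a coloring $\phi$, let $\delta(u,v)\in\{1,-1\}$ be congruent to $\phi(v)-\phi(u)$ for each edge $uv$. The sum of $\delta$ along a closed walk is a multiple of three, and it is zero along a $4$-cycle. A coloring of a cycle is \emph{frozen} if $\delta$ is constant along the cycle. The length of the cycle is then divisible by three.

We use the following results.

\begin{theorem}[Aksenov~\cite{Aks}]\label{thm:aks}
Planar graphs with at most three triangles are $3$-colorable. Every coloring of the ring of a disk graph extends if the ring has length at most four and the graph has at most one triangle, or if the ring has length five and the graph has no triangle.
\end{theorem}

The next statement is the strengthening of Theorem~\ref{thm:havel} proved in~\cite{V}.

\begin{theorem}\label{thm:strong}
There is an integer $d_0$ such that every $d_0$-distant planar graph $G$ is $3$-colorable. Moreover, if $C$ is a $4$-cycle of $G$, or a $5$-cycle disjoint from all triangles, then every coloring of $C$ extends to $G$.
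\end{theorem}

Consequently, in a critical $d_0$-distant graph with rings of length at least five, a cycle of length at most four that bounds a disk bounds a face.

\begin{theorem}\label{thm:tf}
Let $G$ be a triangle-free disk graph with ring $R$.
\begin{itemize}
\item[\rm(a)] {\rm\cite{GT}} If $|R|=6$ and $G$ is critical, then all faces of $G$ are quadrangles.
\item[\rm(b)] {\rm\cite[Lemma 2.3]{V}} If $o$ is a point in a face and every cycle enclosing $o$ has length at least $|R|-1$, then every coloring of $R$ extends to $G$.
\end{itemize}
\end{theorem}

In~\cite{V} the face containing $o$ is assumed to be bounded by a cycle. To obtain (b), pass to the block containing $R$.

\begin{theorem}[\cite{I}]\label{thm:six}
Let $G$ be a disk graph with a ring $R$ of length six, exactly one triangle $T$, and no $4$-cycle. If a coloring of $R$ does not extend to $G$, then there is a color $x$ such that either an edge joins two vertices of $R$ colored $x$, or $T$ is disjoint from $R$ and each vertex of $T$ has a neighbor in $R$ colored $x$.
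\end{theorem}

\begin{theorem}[Kostochka and Yancey~\cite{KY}]\label{thm:ky}
A $4$-critical graph with $n$ vertices has at least $(5n-2)/3$ edges, and a $5$-critical one has at least $(9n-5)/4$ edges.
\end{theorem}

\begin{theorem}[\cite{IV}]\label{thm:corner}
There is a positive integer $\eta$ with the following property. Let $G$ be a tidy graph with $t$ triangles in a surface of genus $g$ without boundary, and let $B$ be a union of cycles of $G$. If $G$ is $B$-critical, then its irregular faces have total length at most $\eta(g+t+|E(B)|)$.
\end{theorem}

This form follows from \cite[Theorem 4.1]{IV} in the same way as \cite[Theorem 1.3]{IV} does. One cuts along $B$ and the triangles, pads every ring to length at least five, and applies that theorem to each piece.

\section{Disks with one triangle}\label{sec:one}

To \emph{fold} a quadrangle $v_1v_2v_3v_4$ means to identify $v_1$ and $v_3$ across it and to merge the two resulting pairs of parallel edges. The other faces keep their lengths, and a coloring of the folded graph gives a coloring of the original one.

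\begin{lemma}\label{lem:fold}
Let $G$ be a $\phi$-critical disk graph with at most one triangle, whose ring $R$ is an induced cycle of length at least six. Then $G$ is $2$-connected and tidy. Let $Q=v_1v_2v_3v_4$ be a quadrangle, labeled so that $v_1$ and $v_3$ are not both in $R$, and let $G_1$ be obtained by folding $Q$. Then $G_1$ is simple, and each triangle of $G_1$ encloses a triangular face of $G$. Furthermore, deleting the interior of at most one triangle of $G_1$ gives a graph $G_2$ with at most one triangle, which bounds a face, such that $\phi$ does not extend to $G_2$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:aks}, $G$ is $2$-connected and tidy, and every non-facial $5$-cycle encloses a triangular face. The labeling exists because $R$ is induced. The vertices $v_1$ and $v_3$ are not adjacent, since there is at most one triangle. They have no third common neighbor, since $G$ is tidy. Hence $G_1$ is simple.

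A triangle created by the fold comes from a path $v_1xyv_3$. If this path contains $v_2$ or $v_4$, then the triangle is the image of the triangle of $G$. Otherwise the path forms, with $v_2$ or with $v_4$, a $5$-cycle enclosing $Q$. This cycle encloses the triangular face of $G$, and so does the new triangle.

Thus the triangles of $G_1$ are nested. Applying Theorem~\ref{thm:aks} between consecutive ones, we see that every coloring of the outermost one extends to its interior. Deleting this interior gives $G_2$.
\end{proof}

The next lemma says that one triangle costs only one unit of length in Theorem~\ref{thm:tf}(b). Its last step uses Theorem~\ref{thm:ky} in the manner of~\cite{BKLY}.

\begin{lemma}\label{lem:long1}
Let $G$ be a disk graph with at most one triangle and with a ring $R$ of length $\ell\ge6$, and let $o$ be a point in a face. If every cycle enclosing $o$ has length at least $\ell$, then every coloring of $R$ extends to $G$.
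\end{lemma}

\begin{proof}
Fix $\ell$, and let $G$ and a coloring $\phi$ of $R$ form a counterexample with the fewest edges. Then $G$ is $\phi$-critical and $R$ is induced. Let $C_o$ be the cycle bounding the face that contains $o$.

\claim{1}{Every cycle $C\ne R,C_o$ enclosing $o$ has length at least $\ell+1$.}

Indeed, if $|C|=\ell$, then by minimality we can extend $\phi$ first to the part of $G$ outside $C$ and then to the part inside $C$.

\claim{2}{$G$ has no quadrangle.}

Suppose that $Q$ is a quadrangle, and let $G_2$ be as in Lemma~\ref{lem:fold}. Consider a cycle $C'$ of the folded graph that encloses $o$ and has length less than $\ell$. It does not come from a cycle of $G$, and so it comes from a path $P$ between $v_1$ and $v_3$. If $P$ contained $v_2$, then $P+v_1v_2v_3$ would contain a cycle of length at most $|C'|$ enclosing $o$. The same applies to $v_4$. Hence $P$ forms, with $v_2$ or with $v_4$, a cycle $C$ enclosing both $o$ and $Q$. As $C\ne R,C_o$, claim (1) gives $|C|=\ell+1$ and $|C'|=\ell-1$.

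By minimality, $G_2$ contains such a cycle $C'$. Choose an innermost one. If $C'$ does not enclose a triangular face of $G_2$, then $C$ does not enclose a triangular face of $G$. In this case we extend $\phi$ to the part of $G$ outside $C$ by minimality, and to the part inside $C$ by Theorem~\ref{thm:tf}(b).

Otherwise the part of $G_2$ outside $C'$ is triangle-free, and $\phi$ extends to it by Theorem~\ref{thm:tf}(b). After its ring is padded to length $\ell$, the part of $G_2$ inside $C'$ satisfies the hypotheses of the lemma and has fewer edges than $G$. Thus $\phi$ extends to $G_2$. Both cases are contradictory, which proves (2).

\medskip
Let $G$ have $n$ vertices and $e$ edges not in $R$. It has $e-n+1$ faces, of total length $2e+\ell$. One of them has length at least $\ell$, at most one is a triangle, and the others have length at least five. Therefore $2e+\ell\ge \ell+3+5(e-n-1)$, that is, $3e\le5n+2$.

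Now identify each color class of $R$ to a vertex, adding a vertex for any unused color, and make these three vertices pairwise adjacent. The result has a $4$-critical subgraph. Since $G$ is $\phi$-critical, the $e$ edges remain distinct and all belong to this subgraph. It contains $j\in\{1,2,3\}$ of the three vertices, and Theorem~\ref{thm:ky} gives
$$3e\ge5n+5j-2-3\binom j2\ge5n+3,$$
a contradiction.
\end{proof}

\begin{lemma}\label{lem:hex1}
Let $G$ be a disk graph with at most one triangle and with a ring $R$ of length six. If $G$ is $\phi$-critical for a frozen coloring $\phi$ of $R$, then all faces of $G$ are quadrangles.
\end{lemma}

\begin{proof}
Let $G$ be a counterexample with the fewest edges. By Theorem~\ref{thm:tf}(a), it has a triangle $T$. By criticality, a chord of $R$ would join two vertices of the same color and would be the only edge outside $R$. Hence $R$ is induced and Lemma~\ref{lem:fold} applies.

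No face of $G$ has length six. For suppose that a point $o$ lies in such a face. Let $K$ be an innermost $5$-cycle enclosing $o$, or let $K=R$ if there is none. By Lemma~\ref{lem:long1}, applied after padding $K$ to length six, every coloring of $K$ extends to its interior. This contradicts criticality.

Each color occurs only twice on $R$, so the last outcome of Theorem~\ref{thm:six} would give a second triangle. Therefore $G$ has a quadrangle $Q=v_1v_2v_3v_4$. Let $G_1$ and $G_2$ be as in Lemma~\ref{lem:fold}, and let $z$ be the identified vertex. By minimality, $G_2$ has a $\phi$-critical subgraph $H'$ all of whose faces are quadrangles. Since $H'$ does not correspond to a subgraph of $G$, it contains $z$, and the edges $zv_2$ and $zv_4$ are not drawn inside the same face of $H'$. Neither edge is a diagonal of a face of $H'$, because the triangles of $G_1$ are nested. Thus all faces of $H'+zv_2+zv_4$ have length four or six. Undoing the fold gives a connected subgraph $H$ of $G$ whose faces have length four or six and include $Q$.

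The faces of $H$ of length four are faces of $G$. By Theorem~\ref{thm:tf}(a) and the second paragraph, the faces of length six that do not contain $T$ are filled with quadrangles. So $T$ lies in a face $F$ of $H$ of length six, and all faces of $G$ outside $F$ are quadrangles. By criticality, $\phi$ extends to the part of $G$ outside $F$. Summing $\delta$ over the quadrangles shows that $\delta$ is constant along the boundary of $F$. This boundary is a cycle, as there is only one triangle, and its frozen coloring does not extend into $F$. By minimality, a subgraph of $G$ divides $F$ into quadrangles. One of them contains $T$, although $G$ is tidy.
\end{proof}

\section{Bands}\label{sec:bands}

A \emph{band} is a graph drawn in a cylinder such that all faces are quadrangles and every $4$-cycle that bounds a disk bounds a face. A cycle in a band is \emph{surrounding} if it is not contractible. All surrounding cycles have the same parity, and all other cycles are even.

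A \emph{reduction} of a band is a band obtained by repeating the following step: fold a quadrangle, identifying two vertices not in the rings, and then delete the interiors of all $4$-cycles that bound disks. Vertices produced by identification are \emph{new}. The other vertices induce a subgraph of the original band. By Theorem~\ref{thm:aks}, a coloring of a reduction gives a coloring of the original band with the same colors on the rings.

\begin{lemma}\label{lem:ext}
Let $K$ be a ring of length $n\ge6$ of a band $A$. Suppose that all surrounding cycles have length at least $n-2$, and that those meeting $K$ have length at least $n$. Then every coloring of $K$ that is not frozen extends to $A$.
\end{lemma}

\begin{proof}
The universal cover of $A$ is bipartite, and $K$ lifts to a path $\ldots x_{-1}x_0x_1\ldots$ in it. Choose integers $h(x_i)$ congruent to the colors, with $|h(x_{i+1})-h(x_i)|=1$.

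Let $P$ be a path from $x_i$ to $x_{i+s}$, where $s\ge1$, and let $j=\lceil s/n\rceil$. Continue $P$ along the lift of $K$ to $x_{i+jn}$. The projection is a closed walk that meets $K$ and winds $j$ times around the cylinder. Decompose it into cycles and doubly traversed edges. At least $j$ of the cycles are surrounding. Either one of these $j$ cycles meets $K$, or the walk has at least two further edges. So $|E(P)|+jn-s\ge j(n-2)+2$, that is, $|E(P)|\ge s-2(j-1)$. On the other hand, the path $x_i\ldots x_{i+s}$ runs through $K$ at least $j-1$ times, and so $h$ has at least $j-1$ increments of each sign on it. Hence $|h(x_{i+s})-h(x_i)|\le|E(P)|$.

It follows that $h(v)=\min_i\,(h(x_i)+\mathrm{dist}(x_i,v))$ is finite and extends $h$ to the cover. By parity, it changes by exactly one along each edge. The covering translation adds a fixed multiple of three to it. Thus $h$ modulo three is the required coloring.
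\end{proof}

\begin{lemma}\label{lem:pinch}
Let $A$ be a band and $u$ a vertex of one of its rings. Call the distance from $u$ the level. Suppose that this ring has all levels less than $t-1$ and the other ring has all levels greater than $t+1$. Call a surrounding cycle central if it has a vertex of level $t-1$, $t$ or $t+1$. If $m\ge4$ and all central cycles have length at least $m$, then $A$ has a reduction in which the shortest central cycle has length $m$ or $m+1$. The reduction preserves levels, and its new vertices have levels between $t-1$ and $t+1$.
\end{lemma}

\begin{proof}
Suppose that all central cycles have length at least $m+2$. It suffices to find one reduction step after which they all have length at least $m$.

Assume first that some quadrangle incident with a vertex of level $t$ has two opposite vertices $v_1,v_3$ of equal level. This level is between $t-1$ and $t+1$. The two vertices are not adjacent and have no third common neighbor, since short cycles through them are contractible. Fold the quadrangle and delete the interiors of contractible $4$-cycles. Neither operation changes levels. A surrounding cycle created by the fold yields a surrounding cycle of $A$ through $v_1$ or $v_3$ with at most two more edges. So this step is as required.

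If there is no such quadrangle, then each quadrangle incident with a vertex of level $t$ has levels $s,s,s+1,s+1$ in cyclic order, for some $s$. Hence around a vertex of level $t$, every second edge leads to level $t$. In a band, vertices outside the rings have degree at least three. Thus the subgraph induced by level $t$ has minimum degree at least two, and it contains a cycle $Z$.

Join $u$ to the vertices of $Z$ by a tree of shortest paths, and regard $A$ as drawn in the sphere. The tree divides one side of $Z$ into $|Z|\ge3$ regions. Each is bounded by one edge of $Z$ and a walk in the tree between its ends, which has even length. So each region contains a face of odd length. But only the two patches can have odd length, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $\ell\ge6$ and $m\in\{5,\ell\}$. Let $A$ be a band whose rings $W$ and $C$ are at distance at least $20(|W|+\ell)$, and in which all surrounding cycles disjoint from the rings have length at least $m$. Call either ring near and the other one far. Then $A$ has a reduction with a surrounding cycle $K$ such that the following hold.
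\begin{itemize}
\item[\rm(a)] $|K|\in\{m,m+1\}$, and all surrounding cycles disjoint from the rings have length at least $m$.
\item[\rm(b)] If $|K|=m+1$, then the band between $K$ and the far ring has a further reduction with a surrounding cycle $K'$ of length $m-1$. Every coloring of $K$ that is not frozen extends to the part between $K$ and $K'$. All other surrounding cycles that lie between $K'$ and the far ring and avoid that ring have length at least $m$.
\end{itemize}
The cycles $K$ and $K'$ and all new vertices are at distance at least $|W|+\ell$ from $W\cup C$.
\end{lemma}

\begin{proof}
For (a), apply Lemma~\ref{lem:pinch} with $u\in V(W)$ and $t=10(|W|+\ell)$. The cycle $K$ and the new vertices are at distance at least $8(|W|+\ell)$ from both rings.

For (b), apply the same lemma to the band between $K$ and the far ring, with $u\in V(K)$, $t=2m+2$, and $m-1$ in place of $m$. By parity we obtain surrounding cycles of length $m-1$. Those that avoid the far ring contain a vertex created in this second reduction, and so they are disjoint from $K$ and within distance $4m$ of it. Among them choose $K'$ so that no other lies between $K'$ and the far ring. Lemma~\ref{lem:ext} applies to the band between $K$ and $K'$.
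\end{proof}

\section{Disks with distant triangles}\label{sec:moats}

From now on, $\ell\ge6$ is a multiple of three. The \emph{$\rho$-ball} of a triangle $T$ is the subgraph induced by the vertices at distance at most $\rho$ from $T$. An \emph{$(\ell,\rho)$-moat} around $T$ consists of
\begin{itemize}
\item a connected subgraph $J\supseteq T$ of the $\rho$-ball with at most $\rho$ edges,
\item a face $F$ of $J$ in $\hS$ with a single boundary walk $W$, and
\item a cycle $C$ in $F$ such that, after cutting along $J$, the part of $G$ between $W$ and $C$ is a band whose rings are at distance at least $20(|W|+\ell)$.
\end{itemize}
We also require that each vertex of $C$ is joined to $W$ by a path of length at most $\rho$ that lies both in the band and in the ball. The band separates the rest of $\hS$ into the \emph{inner side}, which contains $J$, and the \emph{outer side}.

A face of a subgraph of $G$ is \emph{plain} if it is an open disk and all faces of $G$ in it are quadrangles.

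\begin{lemma}\label{lem:moat}
For all $g$, $b$, $r$ and $\ell$ there is an integer $\rho\ge\ell$ with the following property. Let $G$ be a tidy $3\rho$-distant graph in a surface of genus $g$ without boundary. Suppose that $G$ is $B$-critical, where $B$ is a union of cycles with at most $b$ edges. Let $\mathcal T$ be a non-empty set containing all but at most $r$ triangles of $G$, such that all cycles in the $\rho$-balls of its members are contractible. Then there are $T\in\mathcal T$ and a connected subgraph $J\supseteq T$ of its $\rho$-ball, with at most $\rho$ edges, such that each face $F$ of $J$ satisfies one of the following:
\begin{itemize}
\item[\rm(a)] $F$ is plain,
\item[\rm(b)] no edge of $G$ drawn in $F$ has an end in $J$, or
\item[\rm(c)] $J$, $F$ and a suitable cycle form an $(\ell,\rho)$-moat around $T$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M=\eta(g+b+r+1)$. By Theorem~\ref{thm:corner}, the irregular faces have total length at most $M|\mathcal T|$. Call an edge \emph{special} if it is incident with an irregular face.

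The balls of the members of $\mathcal T$ are disjoint and connected, and each is contained in a disk. The \emph{outer} face of a ball is the one that is not a disk; in the sphere, it is the one containing a fixed non-triangular face of $G$. Any two faces of balls that are not outer are nested or disjoint. Those that are neither outer nor plain thus form a forest under inclusion. Its leaves are disjoint and contain irregular faces, so there are at most $M|\mathcal T|$ of them. If a node has a child, then the triangle of the ball of that child is also a child, and it is a leaf. So a node with exactly one child is the parent of a leaf, and the forest has at most $3M|\mathcal T|$ nodes. Hence for some $T\in\mathcal T$, the number of special edges in its ball plus the number of non-plain faces of the ball is at most $4M+1$. This bound does not depend on $\rho$.

Start with $J=T$, and write $\lambda=20(2|E(J)|+\ell)+2$ for the current $J$. Repeat the following steps as long as possible.
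\begin{itemize}
\item If a special edge not in $J$ has an end within distance $\lambda$ of $J$, add it together with a shortest path to $J$.
\item If adding at most $2\lambda+1$ edges keeps $J$ connected and increases its number of non-plain faces, add these edges.
\end{itemize}
No step decreases the number of non-plain faces. While $J$ is in the ball, each non-plain face of $J$ contains a non-plain face of the ball. Choose $\rho$ greater than $|E(J)|+3\lambda$ for every $J$ that can arise in $4M+2$ steps. Then the process stays in the ball and stops after at most $4M+1$ steps.

Let $F$ be a face of the final $J$ satisfying neither (a) nor (b). It has a single boundary walk $W$, and we work in the graph obtained by cutting along $J$. Suppose that an irregular face in $F$ has a vertex within distance $\lambda$ of $W$. Since the first step does not apply, its whole boundary walk through that vertex lies in $J$. This walk is then $W$, and (b) holds. So there is no such face.

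Let $U$ be the subgraph induced by the vertices within distance $\lambda$ of $W$, and let $Y$ be a spanning forest of $U$ formed by shortest paths to $W$. Each edge $e$ of $U$ outside $Y\cup W$, together with the paths in $Y$ from its ends, divides $F$ into two faces. Exactly one of them is plain, because the second step does not apply and $F$ is not plain. The faces of $U$, with adjacency across these edges, form a tree. Direct each edge of the tree away from its plain side, and let $\Omega$ be a sink. Then all other faces of $U$ are plain and $\Omega$ is not. Moreover, the complement of $\Omega$ becomes contractible when $W$ is closed by a disk.

Every face of $G$ incident with a vertex within distance $\lambda-2$ of $W$ is a quadrangle of $U$. So the boundary of $\Omega$ is at distance at least $\lambda-1$ from $W$. It contains a cycle $C$ separating $W$ from $\Omega$, and $C$ is as required in (c).
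\end{proof}

We now describe the two reductions. Let $G$ be tidy and $d$-distant, where $d\ge\max(3\rho,d_0)$, and consider an $(\ell,\rho)$-moat around $T$. Call either of its sides near and the other far. Apply Lemma~\ref{lem:cut} to the band, and cut the resulting graph along $K$ or $K'$ into a near part and a far part.

Every cycle of length at most $\ell$ through a new vertex lies in the reduced band and avoids its rings. In particular, no triangle is created. Both parts are $d$-distant. Indeed, in the part containing $T$, a path that leaves $W$, visits a new vertex and returns can be shortened along $W$. In the other part, each triangle is at distance at least $d-\rho$ from $C$, and $2(d-\rho)\ge d$.

\medskip\noindent{\bf Capping.}
Suppose that the far side together with the band is a disk that contains no patch, and that the far side contains a triangle. We may take $m=5$, since $G$ is tidy. The \emph{capped graph} is the near part, in which $K$ bounds a new face of length five or six. It is tidy and has fewer triangles than $G$.

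Consider a coloring of the capped graph. If $|K|=5$, it extends to the far part by Theorem~\ref{thm:strong}. If $|K|=6$ and $K$ is not frozen, it extends to the $4$-cycle $K'$ by Lemma~\ref{lem:cut}(b), and beyond $K'$ by Theorem~\ref{thm:strong}. In both cases we obtain a coloring of $G$ with the same colors on the near side. In the remaining case $K$ is a frozen $6$-cycle, and the far part is a tidy disk graph with a triangular face. The next lemma settles this case.

\begin{lemma}\label{lem:hex}
There is an integer $d_1\ge d_0$ with the following property. If a tidy $d_1$-distant disk graph $G$ with a ring of length six has an irregular face, then every frozen coloring $\phi$ of the ring extends to $G$.
\end{lemma}

\begin{proof}
Let $\rho$ be given by Lemma~\ref{lem:moat} for $g=r=0$ and $b=\ell=6$, and let $d_1=\max(3\rho,d_0)$. Take a counterexample with the fewest triangles. A $\phi$-critical subgraph still has an irregular face, so we may assume that $G$ is $\phi$-critical. Then $G$ is connected, and by Lemma~\ref{lem:hex1} it has at least two triangles.

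Apply Lemma~\ref{lem:moat} to the set of all triangles, and consider a face of $J$ containing a triangle other than $T$. This gives a moat with a triangle on each side. Let the near side be the one containing the patch, and cap. By minimality, $\phi$ extends to the capped graph. If $K$ is a frozen $6$-cycle, then its coloring extends to the far part, again by minimality. So in every case $\phi$ extends to $G$.
\end{proof}

Thus for $d\ge d_1$, every coloring of a capped graph yields a coloring of $G$ with the same colors on the near side.

\medskip\noindent{\bf Splitting.}
Suppose that all surrounding cycles of the band have length at least $\ell$, and take $m=\ell$. Let $G^-$ be the near part, in which $K$ bounds a new face. If $|K|=\ell$, let $G^+$ be the far part, with ring $K$. Otherwise, let $G^+$ be the part beyond $K'$, with the ring $K'$ padded to length $\ell$. In both cases $G^+$ is tidy and has a new ring of length exactly $\ell$. A cycle of $G^-$ or $G^+$ of length less than $\ell$ is a cycle of $G$ or bounds a disk in the reduced band.

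A cycle of length $\ell+1$ has no frozen coloring. So by Lemma~\ref{lem:cut}(b), each coloring of $G^-$ leads to a coloring of the new ring. Any extension of the latter to $G^+$ yields a coloring of $G$, which agrees with the two colorings on the respective sides.

\begin{lemma}\label{lem:long}
For every $\ell$ there is an integer $d_2(\ell)\ge d_1$ with the following property. Let $G$ be a $d_2(\ell)$-distant disk graph with a ring of length $\ell$, and let $o$ be a point in a face. If every cycle enclosing $o$ has length at least $\ell$, then every coloring $\phi$ of the ring extends to $G$.
\end{lemma}

\begin{proof}
Let $\rho$ be given by Lemma~\ref{lem:moat} for $g=r=0$ and $b=\ell$, and let $d_2(\ell)=\max(3\rho,d_1)$. Take a counterexample with the fewest triangles. We may assume that it is $\phi$-critical, and hence tidy and connected. By Lemma~\ref{lem:long1} it has at least two triangles. As before, there is a moat with a triangle on each side, and we let the near side contain the patch. The face containing $o$ is irregular, so it is not in the band.

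If $o$ is on the near side, we cap. The capped graph satisfies the hypotheses, because a short cycle through a new vertex lies in the band and does not enclose $o$. If $o$ is on the far side, we split. Then $G^+$ satisfies the hypotheses, and so does $G^-$ with a point in its new face. All these graphs have fewer triangles than $G$. Hence $\phi$ extends to $G$.
\end{proof}

\section{Graphs on surfaces}\label{sec:surf}

The following statement implies Theorem~\ref{thm:sep}: give the vertices of $X$ weight one and delete $V(J)$. The subgraphs $J$ in this section have no isolated vertices. The weight of an open subset of the surface is the total weight of the vertices in it.

\begin{theorem}\label{thm:weights}
For all $g$, $r$ and $b$ there are integers $d$ and $k$ with the following property. Let $G$ be a critical $d$-distant graph in a surface $\Sigma$ of genus $g$, with $r$ rings of total length at most $b$. Give the vertices non-negative weights, so that each vertex of positive weight lies on a triangle or on an irregular face. Then $G$ has a subgraph $J$ with at most $k$ edges, containing the rings, such that no face of $J$ has more than half of the total weight.
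\end{theorem}

\begin{proof}
We use induction on $(g,r)$ in lexicographic order. For $g=r=0$ there are no such graphs, by Theorem~\ref{thm:strong}. Otherwise, define the following constants in order:
\begin{itemize}
\item $\ell\ge\max(b,6)$ is a multiple of three;
\item $\rho_1$ is given by Lemma~\ref{lem:moat} for $(g,r\ell,r,\ell)$;
\item $N=\eta(g+r+r\ell)$ and $L=5N\rho_1$;
\item $\rho_2$ is given by Lemma~\ref{lem:moat} for $(0,\ell+L,1,\ell)$;
\item $c=\rho_1+\rho_2+\ell$.
\end{itemize}
We take $d\ge\max(3(c+L),d_2(\ell))$, and large enough for the use of induction below. A subgraph is \emph{small} if it contains the rings and has at most $100(r+1)L$ edges.

A face of a subgraph is \emph{heavy} if it has more than half of the total weight. A connected open set $\Phi$ is \emph{full} if each component of $\hS\setminus\Phi$ is contractible and contains at most one patch. A face that contains a full face of a larger subgraph is full.

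If some small subgraph has no heavy face, we are done. Suppose that a small subgraph has a heavy face that is not full. Add to it all triangles that meet it, obtaining $J$. We may assume that $J$ has a heavy face $\Phi$, and $\Phi$ is not full either. Add to $\Phi$ the contractible components of its complement that contain no patch, and take the expansion of the resulting face. It is a critical $d$-distant graph whose rings have bounded total length. If some component of $\hS\setminus\Phi$ is not contractible, then its genus is less than $g$. Otherwise it has genus $g$ and fewer than $r$ rings. Apply induction to it, keeping only the weights in $\Phi$, and add the resulting subgraph to $J$. This proves the theorem in this case. We may therefore assume the following, and it remains to derive a contradiction.

\claim{1}{Every small subgraph has a heavy face, and this face is full.}

A cycle \emph{isolates} a ring if it bounds a closed disk in $\hS$ that contains the patch of this ring and no other patch, and more than half of the total weight lies outside this disk. By (1), each ring isolates itself. Also by (1), the disks of two cycles of length at most $L$ that isolate different rings are disjoint.

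For each ring, choose a cycle of length at most $\ell$ that isolates it and has a maximal disk. Delete the interiors of these disks, so that the cycles become the rings. Pad each ring to length $\ell$ by subdividing an edge that lies in no triangle other than the ring itself. Call the resulting graph $G_0$. It is critical, and (1) carries over to it for all the subgraphs used below.

\claim{2}{$G_0$ is tidy, and no cycle of length less than $\ell$ isolates a ring.}

The second part follows from the maximality of the disks. By (1), a cycle of length at most four either isolates a ring or bounds a disk containing no patch. In the latter case it bounds a face by Theorem~\ref{thm:strong}. This proves (2).

\medskip
For $i=1,\ldots,r$, choose a cycle $D_i$ of $G_0$ of length at most $L$ that isolates the $i$-th ring and has a maximal disk $\Lambda_i$. The \emph{core} is the part of $G_0$ outside the interiors of these disks. For a subgraph $J$ of the core with at most $L$ edges, let $\Phi(J)$ be the heavy face of $J\cup D_1\cup\dots\cup D_r$.

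\claim{3}{$\Phi(J)$ is full, it contains an irregular face, and its closure meets every $D_i$.}

Fullness follows from (1). Add to the subgraph all triangles of the original graph that meet it, and take a vertex of positive weight in the heavy face of the result. If this vertex lies on a triangle, then that triangle lies in $\Phi(J)$ and bounds a face by (2). So in any case $\Phi(J)$ contains an irregular face. Finally, consider the component of $\hS\setminus\Phi(J)$ that contains $\Lambda_i$. If its boundary avoids $D_i$, then this boundary lies in $J$. It then contains a cycle of length at most $L$ that isolates the ring and has a larger disk than $D_i$, which is impossible. This proves (3).

\medskip
From now on, only weights in the interior of the core count towards isolation; the threshold remains half of the original total. A \emph{variant} is a graph that agrees with $G_0$ on the core, has one ring $R_i$ of length $\ell$ in each $\Lambda_i$, is tidy and $d$-distant, and has no isolating cycle of length less than $\ell$. The graph $G_0$ is a variant, and some coloring of its rings does not extend. Among all variants with such a coloring $\psi$, choose one with the fewest triangles, and subject to that with the fewest edges. We denote it by $G$ again. Claim (3) still holds, since it concerns only the core.

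A triangle is \emph{exceptional} if it is within distance $c$ of some $D_i$. There is at most one for each $i$.

\claim{4}{Every triangle in $\Lambda_i$ is exceptional.}

Suppose not. Let $P$ be the part of $G$ in $\Lambda_i$, drawn in the sphere with $D_i$ bounding a face. By the choice of $G$, it is $(R_i\cup D_i)$-critical. Apply Lemma~\ref{lem:moat} to its non-exceptional triangles, obtaining $T$ and $J$. Let $F$ be the face of $J$ containing $D_i$; it is not plain.

If outcome (b) holds, then the part of $P$ outside $F$ is a union of components. It is colorable by Theorem~\ref{thm:strong}, and if it contains $R_i$, then every coloring of $R_i$ extends to it by Lemma~\ref{lem:long}. This contradicts the criticality of $P$. So we have an $(\ell,\rho_2)$-moat around $T$ with $D_i$ on its outer side.

If the patch of $R_i$ is also on the outer side, cap the inner side. The result is a variant with fewer triangles, to which $\psi$ does not extend. Otherwise split, with the inner side near. The coloring of $R_i$ extends to $G^-$ by Lemma~\ref{lem:long}. The graph $G^+$ is a variant with fewer triangles, so every coloring of its rings extends. Hence $\psi$ extends to $G$. Both cases are contradictory, which proves (4).

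\medskip
Next we remove the other triangles, as far as they matter.

\claim{5}{There are $(\ell,\rho_1)$-moats in $G$ around non-exceptional triangles, with subgraphs $J_j$ and cycles $C_j$, with the following properties. The inner side and the band of the $j$-th moat form a closed disk $\Delta_j$ in the core, and these disks are disjoint. Capping all the inner sides gives a tidy $d$-distant graph $G^*$. This graph has a $\psi$-critical subgraph $H$ all of whose triangles are exceptional.}

Start with no moats and $G^*=G$. Let $H$ be a $\psi$-critical subgraph of $G^*$, and suppose that it has non-exceptional triangles. By (4) and the choice of $d$, their $\rho_1$-balls lie in the core and avoid all $D_i$ and all the current disks $\Delta_j$. The fundamental group of such a ball is generated by cycles of length at most $2\rho_1+3\le L$, and these are contractible by (3). So Lemma~\ref{lem:moat} applies to $H$ and gives $T$ and $J$.

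Let $F$ be the face of $J$ containing $\Phi(J)$. By (3), $F$ contains all the disks $\Lambda_i$, it is not plain, and its complement is contractible. Outcome (b) would give a planar component of $H$ without rings, contrary to Theorem~\ref{thm:strong}. Hence we get a moat in $H$, and it is a moat in $G^*$ because $G^*$ is tidy. Each current disk $\Delta_j$ avoids both rings of its band and contains an irregular face of $G^*$, so it is disjoint from the band. Thus this is also a moat in $G$.

Cap its inner side, and discard the earlier moats lying there. The coloring $\psi$ still does not extend, and the number of triangles decreases. Repeating this proves (5).

\medskip
Let $S$ be the union of the boundaries of the irregular faces of $H$ in $\hS$. Since $H$ has at most $r$ triangles, Theorem~\ref{thm:corner} gives $|E(S)|\le N$. Call $\Delta_j$ \emph{touched} if it meets $S$.

Define a subgraph $J$ of the core as follows. Take the edges of $S$ that lie in the core outside the interiors of the disks $\Delta_j$. For each touched disk $\Delta_j$, add $J_j$, and join each vertex of $S\cap C_j$ to $J_j$ by a path of length at most $\rho_1$ in the original band. As $S$ has at most $2N$ vertices, $J$ has at most $N+4N\rho_1\le L$ edges. Let $\Phi=\Phi(J)$, and let $\Phi^-$ be obtained from $\Phi$ by removing the touched disks.

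\claim{6}{$\Phi^-$ is connected and full, and it is disjoint from $H$.}

By (3) and since $(g,r)\ne(0,0)$, the face $\Phi$ is not contained in any $\Delta_j$. For a touched disk, $J\cap\Delta_j$ is connected and contains $J_j$. So each component of $\Phi\cap\Delta_j$ lies in the band, and it is either a disk meeting $C_j$ in one arc or an annulus along the whole of $C_j$. Removing these components leaves $\Phi$ connected and full, and removes no irregular face.

Hence $\Phi^-$ contains an irregular face of $G$. This face is either a face of $G^*$ or lies in an untouched disk $\Delta_j$. In the latter case $\Delta_j\subseteq\Phi^-$, and $\Delta_j$ contains the face of length five or six created by capping. So $\Phi^-$ contains an irregular face of $G^*$. Since $G^*$ is tidy, the face of $H$ containing it is irregular, and its boundary lies in $S$. As $\Phi^-$ is connected and avoids $S$, it lies in this face of $H$. This proves (6).

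\medskip
We finish by extending $\psi$ to $H$, separately in each component $X$ of $\hS\setminus\Phi^-$. The part of $H$ in $X$ is planar. If $X$ contains no ring, we use Theorem~\ref{thm:strong}. If $X$ contains $R_i$, we use Lemma~\ref{lem:long} with a point $o\in\Phi^-$, and we only need to check its hypothesis.

Suppose that a cycle $Z$ of $H$ in $X$, of length less than $\ell$, separates the patch of $R_i$ from $o$. The disks $\Delta_j$ are at distance more than $\ell$ from $D_i$. So by (3) the closure of $\Phi^-$ meets $D_i$, and therefore $Z$ meets $\Lambda_i$. It follows that $Z$ avoids all the disks $\Delta_j$. Thus $Z$ is a cycle of $G$, and all of $\Phi$ lies outside the disk that it bounds in $X$. Hence $Z$ isolates $R_i$, which is impossible in a variant.

So $\psi$ extends to $H$, although $H$ is $\psi$-critical. This contradiction completes the proof.
\end{proof}

\section{The algorithm}\label{sec:alg}

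The algorithm does not look for a critical subgraph. It is a local consistency procedure in the sense of Feder and Vardi~\cite{FV}, with Theorem~\ref{thm:alg} as a subroutine. Its analysis adapts the usual recursion on balanced separators~\cite{RS}.

\medskip\noindent{\bf Proof of Theorem~\ref{thm:main}.}
We may assume that $\Sigma$ has no boundary and that at least one vertex is precolored. At each precolored vertex, attach a new $6$-cycle inside an incident face, and make it a ring by removing its interior. Extend the precoloring to a coloring $\psi$ of the rings. Delete the interior of every cycle of length at most four that bounds a disk; by Theorem~\ref{thm:strong}, this does not change the answer. Call the resulting graph $G$.

Let $d\ge d_0$ and $k$ satisfy Theorem~\ref{thm:weights} for all the numbers of rings that can occur. Put $\kappa=6k$ and $p=4\kappa+2$. Let $Z$ be the set of vertices of $G$ that lie on triangles. A coloring of a subgraph is \emph{admissible} if it agrees with $\psi$.

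A \emph{state} is a function $\phi:S\to\mathbb Z_3$, where $S\subseteq V(G)$ and $|S|\le2p$. We compute the smallest set of \emph{refuted} states closed under the following rules.
\begin{itemize}
\item[(R1)] A state on $S$ is refuted if it does not extend to an admissible coloring of $G-(Z\setminus S)$.
\item[(R2)] A state is refuted if one of its restrictions is refuted.
\item[(R3)] A state on $S$ is refuted if, for some $S'\supseteq S$ with $|S'|\le2p$, all its extensions to $S'$ are refuted.
\end{itemize}
To test (R1), we check the edges with both ends in $S$ and delete them. The remaining graph is triangle-free, so Theorem~\ref{thm:alg} applies. There are polynomially many states, and hence the computation takes polynomial time. We answer that $\psi$ extends if and only if the empty state is not refuted.

No restriction of an admissible coloring of $G$ is ever refuted. Conversely, suppose that $\psi$ does not extend, and let $H$ be a $\psi$-critical subgraph of $G$.

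\claim{1}{For every $W\subseteq Z\cap V(H)$ there is $X\subseteq V(H)$ with $|X|\le\kappa$ such that each component of $H-X$ contains at most half of $W$.}

Let $z\in W$ lie on the triangle $T$ of $G$. If $T\subseteq H$, let $z'=z$. Otherwise, let $z'$ be a vertex of the component of $T\cap H$ containing $z$ that is incident with an edge of $T$ not in $H$. The quadrangles of $H$ are faces of $G$, so in the latter case $z'$ lies on an irregular face of $H$. For each $z\in W$ put one unit of weight on $z'$, and let $J$ be given by Theorem~\ref{thm:weights}. Let $X$ consist of $V(J)$ and of the vertices of $H$ on triangles of $G$ that meet $J$. If $z\notin X$, then $z$ and $z'$ lie in the same component of $H-X$. This proves (1).

\claim{2}{Let $(A,B)$ be a separation of $H$, let $S=A\cap B$, and suppose that $|S|\le p$. A state $\phi$ on $S$ that does not extend to an admissible coloring of $H[A]$ is refuted.}

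We use induction on $(|A\setminus S|,|S|)$ in lexicographic order. If $A\setminus S$ avoids $Z$, then (R1) applies. Otherwise, if $|S|<p$, add a vertex of $A\setminus S$ to $B$, and use induction and (R3). So let $|S|=p$. We apply Menger's theorem to $S$ and $Z\cap A$ in $H[A]$.

Suppose first that they are separated by a set $S'$ with $|S'|<p$. Let $Y$ be the vertex set of the components of $H[A]-S'$ that meet $Z$; then $Y\subseteq A\setminus S$. Consider an extension of $\phi$ to $S\cup S'$. If it has no admissible extension to $H[A\setminus Y]$, then (R1) refutes it. Otherwise its restriction to $S'$ has no admissible extension to $H[Y\cup S']$, and it is refuted by induction and (R2). So $\phi$ is refuted by (R3).

Otherwise, $p$ disjoint paths in $H[A]$ join $S$ to a set $W\subseteq Z$ of size $p$. Let $X$ be given by (1). At most $\kappa$ of the paths meet $X$, so each component of $H[A]-X$ contains at most $p/2+\kappa$ vertices of $S$. Hence each component of $H[A]-X-S$ has at most $p/2+2\kappa<p$ neighbors. Consider an extension of $\phi$ to $S\cup(X\cap A)$. If it is not an admissible coloring of the subgraph induced by this set, then (R1) refutes it. Otherwise it fails to extend admissibly to one of these components, and it is refuted by induction and (R2). Again $\phi$ is refuted by (R3). This proves (2).

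\medskip
Applying (2) to the separation $(V(H),\emptyset)$ shows that the empty state is refuted.\qed

\medskip\noindent{\bf Proof of Corollary~\ref{cor:chi}.}
Testing $2$-colorability is easy, and Theorem~\ref{thm:main} tests $3$-colorability. Let $H$ be a $j$-critical subgraph with $j\ge5$, having $n$ vertices and $e$ edges. Its triangles are disjoint, so it has at most $n/3$ triangular faces. Euler's formula gives $e\le13n/6+2g$, where $g$ is the genus of $\Sigma$. On the other hand, $e\ge(9n-5)/4$, by Theorem~\ref{thm:ky} if $j=5$ and by the minimum degree otherwise. Thus $n\le24g+15$. So if the graph is not $4$-colorable, we detect this and find its chromatic number by examining all subgraphs of that size.\qed

\medskip\noindent{\bf Proof of Proposition~\ref{prop:pairs}.}
We use the chain of Thomas and Walls~\cite{TW}. Let $E_0$ be an edge, with its ends as terminals. Given $E_i$ with terminals $u$ and $v$, obtain $E_{i+1}$ by adding two vertices $x$ and $x'$ adjacent to both $u$ and $v$, and a vertex $y$ adjacent to $x'$. The new terminals are $x$ and $y$.

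By induction, $E_i$ has a plane drawing with both terminals on the outer face, and a coloring of the terminals extends exactly when their colors differ. For $i\ge1$, the terminals are at distance three. Moreover, $E_i$ has exactly two triangles, and both are at distance at least $i-1$ from the terminals. Replacing each edge of a planar graph by a copy of $E_{d+2}$ therefore preserves $3$-colorability and gives a graph of the required kind. The proposition follows from~\cite{GJS}.\qed

\end{document}
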